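\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\rit{{\mathbb R}}
\def\tit{{\mathbb T}}
\def\eps{\varepsilon}
\def\NS{\operatorname{NS}}
\def\dv{\operatorname{div}}
\def\Remarks{{\noindent \it Remarks. }}
\def\Remark{{\noindent \it Remark. }}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\centerline{\Large \bf Blow up of boundary layers of Navier Stokes}

\bigskip

\centerline{\Large \bf equations in the inviscid limit}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsubsection*{Abstract}

We prove that, near a no-slip wall, smooth solutions of the three dimensional Navier Stokes equations need not exist on a time interval independent of the viscosity $\nu$. There is a fixed and arbitrarily small smooth force for which the Euler flow starting from rest stays smooth, whereas the Navier Stokes flows blow up, along a sequence $\nu_n \to 0$, at times which go to $0$. For a generic smooth force the velocity obeys no bound in terms of $\nu$. The cause is a long wave instability: a shear layer, perturbed by a force smaller than any power of $\nu$, becomes singular. The smallest size in $C^\infty$ of a force which can do this is $\nu^{1/2+o(1)}$. We use the recent blow up theorem for the forced equations in $\rit^3$ as a black box, and show that the boundary layer builds this singular flow out of a negligible perturbation.


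\section{Introduction}


This paper deals with the life span, as $\nu \to 0$, of the solutions of the incompressible Navier Stokes equations in the half space $\Omega = \tit^2 \times \rit_+$,
\beq \label{NS1}
\partial_t u + (u \cdot \nabla) u - \nu \Delta u + \nabla p = f, \qquad \nabla \cdot u = 0,
\eeq
with Dirichlet boundary condition and a fluid initially at rest,
\beq \label{NS2}
u = 0 \quad \hbox{for} \quad y = 0, \qquad u = 0 \quad \hbox{for} \quad t = 0 .
\eeq
Here $\tit = \rit / 2 \pi {\mathbb Z}$, and the points of $\Omega$ are denoted by $(x,y)$.

Without boundary, the solution remains smooth as long as the Euler solution does, provided $\nu$ is small \cite{Kato72,Con}. With a Navier boundary condition, strong solutions also exist on a time interval independent of $\nu$ \cite{MR}. For the Dirichlet condition the same holds for analytic data \cite{SC}, or if the vorticity vanishes near the wall \cite{FTZ}. For general smooth data, to our knowledge, neither a uniform life span nor a uniform bound on the velocity has been proved or disproved. Such a bound is often taken as an assumption, see for instance \cite{CEIV}.

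The obstacle is the instability of the boundary layer, which has mainly been studied near shear flows.

\begin{itemize}

\item If the profile is unstable for Euler equations, perturbations of size $\nu^N$ reach the size $\nu^{1/4}$ \cite{Gre}, and even a size of order one when a force of size $\nu^N$ is allowed \cite{GN1}.

\item Profiles which are stable for Euler equations are destabilized by the viscosity through long waves \cite{GGN}. D. Bian and E. Grenier \cite{BG1} describe the linear evolution of these waves, as a step towards their nonlinear study \cite{GN2,BG2}.

\end{itemize}

In these works the perturbation is followed only while it is bounded, and the question remains of how large it may become. We show that in three dimensions it may become infinite.

\medskip

Let ${\cal F}$ be the Fr\'echet space of the smooth forces on $[0,1] \times \Omega$ which vanish to infinite order at $t = 0$ and whose norms $\| f \|_k = \| f \|_{H^k((0,1) \times \Omega)}$ are all finite. For $f \in {\cal F}$, let $u^\nu$ be the maximal smooth solution of (\ref{NS1})-(\ref{NS2}) and let $T_\nu(f)$ be its life span, with $T_\nu(f) = + \infty$ if $u^\nu$ is smooth on $[0,1]$. When $T_\nu(f)$ is finite, $\| u^\nu(t) \|_{L^\infty}$ is unbounded as $t \to T_\nu(f)$.

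\begin{theorem} \label{maintheo}
\begin{itemize}

\item[i)] For every small $\nu$ there exists a force $f^\nu = (f_s^\nu(t,y),0) + r^\nu$ in ${\cal F}$, with $f_s^\nu$ horizontal, such that $T_\nu(f^\nu) \to 0$ as $\nu \to 0$ and such that, for all $k$, $N$ and $\eta > 0$,
\beq \label{sizes}
\| f_s^\nu \|_k = O(\nu^{1/2 - \eta}), \qquad \| r^\nu \|_k = O(\nu^N) .
\eeq

\item[ii)] For every $f$ in a dense subset of ${\cal F}$, there exists a sequence $\nu_n \to 0$ such that $T_{\nu_n}(f) \to 0$.

\item[iii)] The exponent $1/2$ is optimal. There exists $k$ such that, for every $C$ and every $\nu$ small enough, $\| f \|_k \le C \nu^{1/2}$ implies $T_\nu(f) = + \infty$.

\end{itemize}
\end{theorem}

In i), the force $f_s^\nu$ alone creates a smooth shear layer. The perturbation $r^\nu$, which is smaller than any power of $\nu$, makes it blow up, at a distance $o(\nu^{1/2})$ from the wall. In ii) the force does not depend on $\nu$. It may be taken as small as we wish, and then the Euler solution is smooth and small on $[0,1]$. The results of \cite{Kato72,Con,MR} are therefore false for the Dirichlet condition.

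\begin{corollary} \label{generic}
Let $\Phi : (0,1) \to \rit_+$ be any function. For every $f$ in a dense $G_\delta$ subset of ${\cal F}$, there exist $\nu_n \to 0$ and $t_n \to 0$, with $t_n < T_{\nu_n}(f)$, such that $\| u^{\nu_n}(t_n) \|_{L^\infty} > \Phi(\nu_n)$.
\end{corollary}

Our shear layer depends on time and is not monotonic, so it is not one of the concave profiles of \cite{BG1}. We also say nothing on Kato's problem \cite{Kato84}, which concerns the energy norm.

\medskip

The singularity is the one constructed by OpenAI \cite{OA} in $\rit^3$, for $\nu = 1$ and a smooth force. Other proofs are due to Z. Lei and X. Ren \cite{LR1,LR2}. The properties we need are stated in Theorem \ref{blackbox}. Rescaled copies of this solution can be inserted in other flows with a force which is small in norms of low order \cite{CCN}. Rescaling alone cannot give Theorem \ref{maintheo}, since a copy which blows up before $t = 1$ needs a force of size at least $\nu^{-1/2}$ in $C^2$. Here the wall does the work of this force.

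After rescaling we may take $\nu = 1$. A large, rapidly varying and uniform motion $b(t)$ of the wall then corresponds to a small smooth force in the original variables. Any other force must be negligible with respect to $b$. Theorem \ref{maintheo} thus rests on the following result, whose proof does not use \cite{OA}. We set $\NS(u) = \partial_t u + (u \cdot \nabla) u - \Delta u$, and $\eps$ denotes the inverse of a large integer.

\begin{theorem} \label{control}
There exist a closed ball $D$ in the interior of $\Omega$ and constants $C_k$ with the following property. Let $(v^\eps,q^\eps)$ be smooth on $[0,6 \eps] \times \Omega$ and supported in $D$, with $\nabla \cdot v^\eps = 0$. Assume that, for all $k$ and $N$,
\beq \label{hypv}
\| v^\eps \|_{C^k} \le \eps^{-o(1)}, \qquad \| \NS(v^\eps) + \nabla q^\eps \|_{C^k} = O(\eps^N) .
\eeq
Then, for all $k$ and $N$, and for $\eps$ small enough, there exists a smooth solution on $[0,6\eps] \times \Omega$ of
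$$
\NS(u) + \nabla p = g, \qquad \nabla \cdot u = 0, \qquad u_{| y = 0} = (b(t),0),
$$
such that $(u,p)$ vanishes near $t = 0$, equals $(v^\eps,q^\eps)$ near $t = 6 \eps$, and
$$
\| b \|_{C^k} \le \eps^{-C_k}, \qquad \| g \|_{H^k} + \| u \|_{H^k(\{ y > 1/\eps \})} \le \eps^N .
$$
All the norms are taken in space and time.
\end{theorem}

The proof has three levels. First, a short impulse of the wall creates a self similar shear layer in which a long wave grows like an arbitrarily large power of time. This is the instability of D. G\'erard-Varet and E. Dormy \cite{GD}. Next, the Reynolds stress of many such waves acts on the outer fluid as a prescribed slip velocity. The idea of obtaining a stress from pulses which are amplified out of a negligible force comes from \cite{OA}. Finally, an oscillating slip creates by steady streaming \cite{Riley} a flow which seems to come out of the wall. This flow carries $v^\eps$ into $\Omega$, as in the return method of J.-M. Coron \cite{Cor}. Transport generated by oscillating controls is also used in the recent work \cite{HLZ} on the problem of J.-L. Lions, where the control may be large.

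\medskip

Section $2$ contains the study of Orr Sommerfeld equations near the impulsive layer. We construct an approximate solution in section $3$ and an exact one in section $4$, which proves Theorem \ref{control}. In section $5$ we modify the singular solution so that it satisfies (\ref{hypv}), and section $6$ ends the proof of i), ii) and of Corollary \ref{generic}. The Appendix contains a lemma on the heat equation and the proof of iii).

\subsubsection*{Notations}

A vector is written $u = (u_h,u_3)$, where $u_h$ is its horizontal part, and $(\dv T)_i = \sum_j \partial_j T_{ij}$. Leray's projection is denoted by ${\mathbb P}$. We write $A \lesssim B$ if $|A| \le \eps^{-o(1)} B$ as $\eps \to 0$. Constants and logarithms are thus absorbed in this notation. The Poisson kernel of the heat equation is
$$
{\cal P}_Y(\tau) = (4 \pi)^{-1/2} \, Y \tau^{-3/2} e^{-Y^2/4\tau} 1_{\tau > 0} .
$$
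For $q > 0$, ${\cal W}_q$ is the space of functions on $\{ \tau > 0, Y > 0 \}$ such that
$$
| \phi(\tau,Y) | \le C \min(\tau,1)^q \, e^{-(\tau + Y)/4},
$$
and ${\cal W}_q' = {\cal W}_q + \partial_Y {\cal W}_q$. Both spaces carry their natural norms.


\section{Orr Sommerfeld equations}


In this section the viscosity equals $1$ and the variables are $(\tau,X,Y) \in \rit \times \rit^2 \times \rit_+$.

\subsection{An impulsive shear layer}

A wall which moves with the horizontal velocity $\beta(\tau)$ creates the shear flow $U = {\cal P}_Y \star \beta$. Given a large integer $n_0$ and two large numbers $\lambda$ and $L$, we take
$$
\beta_1 = 2 \sqrt{\pi} \lambda \, \delta_0 + \tilde \beta, \qquad \beta_2(\tau) = L^{1/2} \beta_\star(\tau / L) .
$$
Here $\tilde \beta \in C_c^\infty(1,2)$ and $\beta_\star \in C_c^\infty(\rit)$ are such that the moments of $\beta_1$ and $\beta_\star$ vanish up to the order $n_0$, and such that $\partial_Y ({\cal P}_Y \star \beta_\star) = 1$ at $\tau = Y = 0$. The last condition only involves negative times, and the moments can be adjusted on $(1,2)$. Then
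\beq \label{selfsimilar}
U_1 = {\lambda \over \tau} F \Bigl( {Y \over \sqrt \tau} \Bigr) \quad \hbox{for} \quad 0 < \tau \le 1, \qquad F(Z) = Z e^{-Z^2/4} .
\eeq
As $\tau \to + \infty$, $U$ and its derivatives are $O(\tau^{-n_0})$. Moreover $\partial_Y U_2$ is bounded independently of $L$, and goes to $1$ locally uniformly as $L \to + \infty$.

We study the linearized equations
\beq \label{lin}
\partial_\tau w - \Delta w + \dv (U \otimes w + w \otimes U) + \nabla p = f, \qquad \nabla \cdot w = 0, \qquad w_{| Y = 0} = 0,
\eeq
for $\tau > 0$ and for fields proportional to $e^{i \alpha X_1}$, $\alpha \ge 3/4$. We omit this factor and write
$$
w = (\partial_Y \psi, \, \zeta, \, - i \alpha \psi) .
$$
As in Ukai's formula \cite{Ukai}, we use the unknown $\phi = \partial_Y \psi + \alpha \psi$, so that
\beq \label{psi}
\psi(Y) = \int_0^Y e^{-\alpha (Y - Y')} \phi(Y') \, dY' .
\eeq
The vorticity is $(\partial_Y - \alpha) \phi$. The inverse of $\partial_Y - \alpha$ on decaying functions is
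$$
{\cal K} f(Y) = - \int_Y^{+\infty} e^{- \alpha (Y' - Y)} f(Y') \, dY' ,
$$
and ${\cal K} \partial_Y = 1 + \alpha {\cal K}$. We apply ${\cal K}$ to the Orr Sommerfeld equation. Then (\ref{lin}) becomes
\beq \label{OS}
(\partial_\tau - \partial_Y^2 + \alpha^2) \phi + {\cal B}_\alpha \phi = {\cal K} (\partial_Y f_1 - i \alpha f_3),
\eeq
\beq \label{Squire}
(\partial_\tau - \partial_Y^2 + \alpha^2 + i \alpha U_1) \zeta = i \alpha \psi \, \partial_Y U_2 + f_2,
\eeq
with $\phi = \zeta = 0$ at $Y = 0$, where
$$
{\cal B}_\alpha \phi = i \alpha (1 + \alpha {\cal K}) (U_1 \partial_Y \psi - \psi \partial_Y U_1) - i \alpha^3 {\cal K} (U_1 \psi) .
$$
If $f \in {\cal W}_q'$, the right hand side of (\ref{OS}) is in ${\cal W}_q'$. Conversely, an error $r$ in (\ref{OS}) corresponds to the force $(r,0,-ir)$.

\subsection{Long wave instability}

For small $\tau$, the thickness $\sqrt \tau$ of the layer is small compared with the wavelength. In the variables $s = \log \tau$ and $Z = Y / \sqrt \tau$, equation (\ref{OS}) with $\alpha = 1$ then reduces to $\partial_s \Phi = A_\lambda \Phi$, where
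$$
A_\lambda \Phi = L_0 \Phi - i \lambda \Bigl( F \Phi - F' \int_0^Z \Phi \Bigr), \qquad L_0 = \partial_Z^2 + {Z \over 2} \partial_Z .
$$
We work in ${\cal X} = L^2(\rit_+, e^{Z^2/4} dZ)$, with Dirichlet condition. The operator $L_0$ is self adjoint with compact resolvent, and $A_\lambda - L_0$ is bounded.

\begin{proposition} \label{eigen}
For large $\lambda$, $A_\lambda$ has an eigenvalue $p$ with $\Re p \sim \sqrt{\mu \lambda} / 2$, where $\mu = F(\sqrt 2)$.
\end{proposition}

\Remark
This is the growth rate found in \cite{GD}. We need a genuine eigenvalue, and obtain it through the change of unknown of H. Dietert and D. G\'erard-Varet \cite{DG}.

\begin{proof}
Let ${\cal D} = \partial_\tau + i U_1 - \partial_Y^2$, with $U_1$ given by (\ref{selfsimilar}). Assume that
\beq \label{HG}
{\cal D} H = G, \qquad {\cal D} G = 2 i H \partial_Y^2 U_1, \qquad \partial_Y H = G = 0 \quad \hbox{at} \quad Y = 0 .
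\eeq
Let $\eta = \int_0^Y H$ and $\phi = \partial_Y {\cal D} \eta = G + i \eta \partial_Y U_1$. Both $\phi$ and ${\cal D} \eta$ vanish at $Y = 0$. As $\partial_Y U_1$ solves the heat equation, ${\cal D} (\eta \partial_Y U_1) = \partial_Y U_1 {\cal D} \eta - 2 H \partial_Y^2 U_1$. Hence
$$
{\cal D} \phi = i \partial_Y U_1 \int_0^Y \phi .
$$
If $H = \lambda^{-1/2} \tau^{p+1} e^{-Z^2/8} \tilde H(Z)$ and $G = \tau^p e^{-Z^2/8} \tilde G(Z)$ with $\tilde H, \tilde G \in L^2$, then $\phi = \tau^p \Phi(Z)$ with $\Phi \in {\cal X}$ and $A_\lambda \Phi = p \Phi$. Moreover $\Phi \ne 0$ if $\Re p > 0$ and $(H,G) \ne 0$. Indeed, if $\phi = 0$ then ${\cal D} \eta = 0$. Thus $| \eta |$ is a bounded subsolution of the heat equation which vanishes for $\tau = 0$ and for $Y = 0$, and $\eta = 0$.

The function $F$ reaches its maximum $\mu$ only at $\sqrt 2$, and $F''(\sqrt 2) = - \mu$. Let $z = \lambda^{1/4} (Z - \sqrt 2)$ and $p = - i \lambda \mu + \lambda^{1/2} \sigma$. Then (\ref{HG}) says that $- \sigma$ is an eigenvalue of
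$$
{\cal N}_\lambda = \begin{pmatrix} N_\lambda + \lambda^{-1/2} & - 1 \cr - 2 i F''(Z) & N_\lambda \end{pmatrix}, \qquad
N_\lambda = - \partial_z^2 - i \lambda^{1/2} (\mu - F) + {Z^2 + 4 \over 16 \lambda^{1/2}},
$$
with Neumann condition for $\tilde H$ and Dirichlet condition for $\tilde G$. The coefficients converge locally uniformly to those of
$$
{\cal N} = \begin{pmatrix} N & - 1 \cr - 4 \gamma^2 & N \end{pmatrix}, \qquad N = - \partial_z^2 + \gamma^2 z^2, \qquad \gamma = (\mu / 2)^{1/2} e^{- i \pi / 4},
$$
which acts on the whole line. The vector $(1, 2 \gamma) e^{- \gamma z^2 / 2}$ is an eigenvector of ${\cal N}$, with eigenvalue $- \gamma$.

As $\mu - F \ge c \min( (Z - \sqrt 2)^2, 1)$, we have, for some fixed $C$ and $c > 0$,
$$
(\Re - \Im) \bigl( (C + {\cal N}_\lambda) \Psi, \Psi \bigr) \ge c \int | \partial_z \Psi |^2 + \bigl( 1 + \min(z^2, \lambda^{1/2}) \bigr) | \Psi |^2 .
$$
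We extend all functions by $0$ to $\rit$. If $f_\lambda$ converges weakly to $f$ in $L^2$, this inequality shows that $(C + {\cal N}_\lambda)^{-1} f_\lambda$ is relatively compact in $L^2$, and its only possible limit is $(C + {\cal N})^{-1} f$. As $(C + {\cal N})^{-1}$ is compact, the resolvents converge in norm. Thus ${\cal N}_\lambda$ has an eigenvalue $- \sigma$ which goes to $- \gamma$. It remains to note that $\Re \gamma = \sqrt \mu / 2$.
\end{proof}

\subsection{Inversion of Orr Sommerfeld operator}

\begin{proposition} \label{inversion}
Let $n \ge 1$ be an integer and let $q \ge 3$. For $\alpha$ close to $n$ and $f \in {\cal W}_q'$, (\ref{lin}) has a solution $w \in {\cal W}_{q-1}$, which depends linearly on $f$, with a bound uniform in $\alpha$.
\end{proposition}

\begin{proof}
On $e^{-Y/4} L^\infty$, the Dirichlet semigroup $S(\tau)$ of $\partial_Y^2 - \alpha^2$ satisfies $\| S(\tau) \| + \tau^{1/2} \| S(\tau) \partial_Y \| \le C e^{-\tau/3}$. Therefore (\ref{OS}), without the term ${\cal B}_\alpha \phi$, has a solution $\phi^0 \in {\cal W}_q$. We look for $\phi = \phi^0 + \Phi(s,Z)$. For $s < 0$ the equation reads
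\beq \label{Phi}
\partial_s \Phi = A_{n \lambda} \Phi + E(s) \Phi - \tau {\cal B}_\alpha \phi^0, \qquad \| E(s) \|_{{\cal X} \to {\cal X}} \le C ( e^{s/2} + | \alpha - n | ) .
\eeq
Indeed, in the variable $Z$, ${\cal K}$ has a norm $O(\sqrt \tau)$ on ${\cal X}$, the exponential in (\ref{psi}) is $1 + O(\sqrt \tau Z)$, and $F$ and $F'$ are Gaussian. For the same reasons, $\| \tau {\cal B}_\alpha \phi^0 \|_{\cal X} \le C e^{qs}$.

The operator $A_{n \lambda}$ generates an analytic semigroup and has a compact resolvent. We choose $q' \in (q-1,q)$ which is not the real part of one of its eigenvalues. Then $\partial_s - A_{n \lambda}$ has a bounded inverse on $e^{q's} L^\infty(\rit; {\cal X})$: we integrate from $+ \infty$ the finitely many modes with real part larger than $q'$, and the rest from $- \infty$. We replace $E$ and the source by $0$ for $\tau > \tau_0$. If $\tau_0$ and $|\alpha - n|$ are small, a Neumann series gives a solution of (\ref{Phi}) for $\tau < \tau_0$, with $\| \Phi \|_{\cal X} \le C \tau^{q'}$.

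It follows that $\| e^{Y/4} {\cal B}_\alpha \phi \|_{L^2(dY)} \le C \tau^{q' - 3/4}$. Duhamel's formula from $\tau = 0$ then gives $| \phi | \le C \tau^{q'} e^{-Y/4}$ for $\tau \le \tau_0$. For $\tau \ge \tau_0$ we solve forward in time. There ${\cal B}_\alpha$ is bounded on $e^{-Y/4} L^\infty$ and its norm goes to $0$ as $\tau \to + \infty$, so that $\phi \in {\cal W}_{q-1}$ by Gronwall's lemma.

In (\ref{Squire}) we first drop $i \alpha U_1$ and solve with the source $f_2$. This gives $\zeta^0 \in {\cal W}_q$. The equation for $\zeta - \zeta^0$ has a source in ${\cal W}_{q-1}$ and a purely imaginary potential. Its propagator is thus dominated by $S$, which ends the proof.
\end{proof}

\subsection{The growing wave and its Reynolds stress}

\begin{proposition} \label{wave}
Let $q \ge 3$. If $\lambda$, and then $L$, are large enough, then (\ref{lin}), with $\alpha = 1$ and $f = 0$, has a solution $w^\star \in {\cal W}_q$ such that
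\beq \label{J}
J = {1 \over 2} \Re \int_0^{+\infty} \!\! \int_0^{+\infty} w^\star_h \, \overline{w_3^\star} \, dY d\tau \ne 0 .
\eeq
\end{proposition}

\begin{proof}
Let $A_\lambda \Phi_0 = p \Phi_0$ with $\Re p > q$. We look for $\Phi = e^{ps} \Phi_0 + \Phi_1$. Then $\Phi_1$ solves (\ref{Phi}) with a source $O(e^{(\Re p + 1/2) s})$. The previous proof applies with $\Re p < q' < \Re p + 1/2$. It gives a solution $\phi^\star \in {\cal W}_q$, which is not $0$ since $\Phi_1 = o(e^{ps})$ as $s \to - \infty$. We then obtain $\zeta^\star \in {\cal W}_q$ from (\ref{Squire}).

The function $w_3^\star$ does not depend on $L$. By dominated convergence, $\zeta^\star$ tends, as $L \to + \infty$, to the solution $\zeta \in {\cal W}_q$ of $(\partial_\tau - \partial_Y^2 + 1 + i U_1) \zeta = - w_3^\star$. We multiply this equation by $\bar \zeta$ and get
$$
J_2 \to - {1 \over 2} \int \!\! \int | \partial_Y \zeta |^2 + | \zeta |^2 < 0 . \qedhere
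$$
\end{proof}


\section{Construction of an approximate solution}


Let $v = v^\eps$ be as in Theorem \ref{control}. The ball $D$ will be chosen in section \ref{first}. We fix a large integer $M$. A force is {\it negligible} if it is $O(\eps^M)$ in $L^\infty_t H^{-1}$, and $\equiv$ denotes equality up to gradients and negligible forces.

\begin{proposition} \label{approx}
There exists a smooth divergence free field $u^{app}$ on $[0,6\eps] \times \Omega$, which vanishes near $t = 0$, such that $\NS(u^{app}) \equiv 0$ and $u^{app}_{| y = 0} = (b(t),0)$, with $b$ supported in $(0,5 \eps)$. It satisfies
$$
\| u^{app}(t) \|_{L^2 \cap L^\infty} \lesssim \eps^{-22}, \qquad \partial_t^k b \lesssim \eps^{-22 - 42 k} .
$$
Moreover $u^{app} = O(\eps^M)$ in $L^2(\{ y > 1 / \eps \})$, and $u^{app} - v = O(\eps^M)$ in $L^2(\Omega)$ for $t \ge 5 \eps$.
\end{proposition}

The proof is an iteration with $K$ steps. We choose $K$ large with respect to $M$, then $n_0$ and $q$ large with respect to $K$, and then $\lambda$ and $L$ by Proposition \ref{wave}. The constants depend on these choices, but the exponents in Proposition \ref{approx} do not.

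\subsection{Form of the solution}

We use the three thicknesses
$$
h = \eps^3, \qquad h_1 = \eps^6, \qquad \delta = \eps^{20},
$$
and look for
$$
u = \bar u + u^W, \qquad \bar u = u^S + u^I + u^L .
$$
All these fields will be smooth and divergence free.

\subsubsection*{The shear flow $u^S$}

We mollify $\beta$ at the scale $\eps^2$, with a compactly supported kernel of mass one whose moments of orders $1$ to $n_0$ vanish. Let $U^\eps$ be the corresponding shear flow, multiplied by a cut off function equal to $1$ for $|\tau|, Y \le 1 / 2 \eps$ and supported in $|\tau|, Y < 1 / \eps$. Up to errors $O(\eps^{n_0 - 1})$, $U^\eps$ solves the heat equation, and equals $U$ for $\tau \ge \eps$. Moreover $| U^\eps | \le C (\eps^2 + Y^2)^{-1}$.

We cover $[\eps, 4 \eps]$ by consecutive {\it cycles} of length $T_c = 8 K \delta^2 / \eps$. Each cycle is cut into $4K$ {\it slots} of length $2 \delta^2 / \eps$, labelled by a rank $0 \le j < K$ and a direction $0 \le r < 4$. In a slot with center $t_0$ we use the variables
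$$
\tau = (t - t_0) / \delta^2, \qquad X = x / \delta, \qquad Y = y / \delta ,
$$
and we set $u^S = \delta^{-1} R^r U^\eps(\tau,Y)$, where $R$ is the horizontal rotation of angle $\pi / 2$. Outside the slots $u^S = 0$. Then $\NS(u^S) \equiv 0$. We define $b$ as the value of $u^S_h$ on the wall. It satisfies the bounds of Proposition \ref{approx}.

\subsubsection*{The waves $u^W$}

In a slot of direction $r$, let $e = R^r (1,0)$. A {\it wave} is a real, divergence free field which vanishes on the wall, is supported in $\eps \le \tau \le 1 / 2 \eps$, and is a finite sum
$$
\delta^{-1} \sum_{n \ne 0} w_n(\tau,x,Y) e^{i n e \cdot X} .
$$
It has size $a$ if each $x$ derivative of each $w_n$ is $\lesssim a$ in ${\cal W}_q$, uniformly in the slot. A {\it wave error} of size $a$ is defined in the same way, with $\delta^{-3}$ instead of $\delta^{-1}$, with ${\cal W}_q'$ instead of ${\cal W}_q$, and without divergence or boundary condition. The index $q$ will decrease by at most $3$ at each step, and thus remains large. In a product of two waves, $\langle \cdot \rangle$ denotes the term $n = 0$.

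\subsubsection*{The interior flow $u^I$ and the layer $u^L$}

The interior flow is of the form $u^I = m + \nabla \varphi$, with $m$ compactly supported. Up to a gradient,
\beq \label{impulse}
\NS(u^I) = \partial_t m + {\cal L}_{u^I} m - \Delta m, \qquad {\cal L}_u m = (u \cdot \nabla) m + \sum_j m_j \nabla u_j ,
\eeq
since ${\cal L}_u \nabla \varphi = \nabla (u \cdot \nabla \varphi)$. The layer $u^L$ is determined by its horizontal part, through $u_3^L = \int_y^{+\infty} \nabla_x \cdot u_h^L$. We always impose $u_3^I + u_3^L = 0$ on the wall, and we call
$$
s = (u_h^I + u_h^L)_{| y = 0}
$$
the {\it slip}. It is the error in the boundary condition.

Bounds on interior fields are understood for all their space derivatives, and bounds on the layer and on the slip for all their $x$ derivatives. No bound on other derivatives is implied. The letter $c$ denotes a positive constant which may decrease at each step. We write $[T] \lesssim a$ if, for every multiindex $\kappa$,
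$$
\int_0^{+\infty} e^{c y / h} \sup_{t,x} | \partial_x^\kappa T | \, dy \lesssim a .
$$
For instance $[y u^S] \lesssim \delta$. If $T$ is a decaying tensor, let
$$
\pi = T_{33} - \int_y^{+\infty} \nabla_x \cdot T_{3h}, \qquad \sigma = T_{h3} - \int_y^{+\infty} ( \dv_x T_{hh} - \nabla_x \pi ) .
$$
Then $\dv T = (\partial_y \sigma, 0) + \nabla \pi$, and
\beq \label{stress}
[\sigma] \lesssim [T_{h3}] + [y T_{hh}] + [y T_{33}] + [y^2 T_{3h}] .
\eeq

\subsubsection*{The induction assumptions}

We split $\NS(u) \equiv R^I + (\partial_y \sigma, 0) + R^W$, where $R^I \equiv \NS(u^I)$,
\beq \label{defsigma}
(\partial_y \sigma, 0) \equiv (\partial_t - \Delta) u^L + \dv \Bigl( \bar u \otimes \bar u - u^I \otimes u^I - u^S \otimes u^S + \langle u^W \otimes u^W \rangle \Bigr),
\eeq
and where the wave error $R^W$ gathers the terms with $n \ne 0$. Let
$$
e_k = \eps^{k-5}, \qquad a_j = (\delta e_j / \eps)^{1/2} = \eps^{7 + j/2} .
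$$
The flow $u_\star$ and the sets $D_t^\rho$ are defined in the next section. At the stage $k$ we require the following.

\begin{itemize}

\item[(H1)] We have $m \lesssim 1$, $u^I - u_\star \lesssim 1$ and $u_h^L \lesssim \eps^{-5} e^{-cy/h} + \eps^{-6} e^{-cy/h_1}$. The slots of rank $j < k$ contain waves of size $a_j$, and the other slots contain no wave.

\item[(H2)] In the slots of rank $j < k$, $R^W$ has size $a_j \eps^{4 + k - j}$. Moreover $s = s_1 + s_2$, and
$$
R^I \lesssim \eps^4 e_k, \qquad [\sigma] \lesssim \eps^2 e_k, \qquad | s_1 | + h^2 | \partial_t s_1 | \lesssim e_k, \qquad s_2 \lesssim \eps^2 e_k .
$$

\item[(H3)] The fields $m$ and $R^I$ are supported in $D_t^\rho$ for some $\rho < 2$. When $t / \eps$ is outside some compact subinterval of $(1,4)$, $u^L$, $u^W$ and all the errors vanish, with $u^I = 0$ before this interval and $u^I = v$ after it. Neither $\rho$ nor this interval depends on $\eps$.

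\end{itemize}

\subsection{A first approximation \label{first}}

Let $A(x) = (\sin x_2, - \sin x_1)$ and $\Gamma(x) = \cos x_1 \cos x_2$, so that $\nabla_x \cdot A = 0$ and $(A \cdot \nabla_x) A = \nabla_x \Gamma$. The function $W_1(t,y) = e^{-y} \cos(2t - y)$ solves the heat equation. Let $W_2$ be a time periodic and exponentially decaying solution of $(\partial_t - \partial_y^2) W_2 = W_1^2$. Its time average is $- e^{-2y}/8$. Adding to it a solution of the homogeneous equation with time frequency $4$, we may assume that $\int_0^{+\infty} W_2 \, dy = - 1/16$ for all times. For $\theta \in C_c^\infty(2,3)$ we set
$$
u_h^L = \eps^{-5} \theta \Bigl( {t \over \eps} \Bigr) W_1 \Bigl( {t \over h^2}, {y \over h} \Bigr) A
- \eps^{-4} \theta^2 \Bigl( {t \over \eps} \Bigr) W_2 \Bigl( {t \over h^2}, {y \over h} \Bigr) \nabla_x \Gamma .
$$
On the wall, $u_3^L = - \theta^2 \Gamma / 8 \eps$. This is compensated by the potential flow
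$$
u_\star = \eps^{-1} \theta^2 (t / \eps) \nabla \varphi_\star, \qquad \varphi_\star = - {\Gamma(x) e^{- \sqrt 2 y} \over 8 \sqrt 2},
$$
which we also consider for $y < 0$. The axis $x = 0$ is invariant and $\partial_y \varphi_\star > 0$ on it. We choose $\theta$ such that $u_\star$ carries the point $(0,-1)$ to $(0,1)$. Let $\Psi_t$ be the flow of $u_\star$ from the time $t$ to the time $3 \eps$. It depends only on $t / \eps$. Let $D$ be a ball with center $(0,1)$, so small that the concentric ball $2D$ lies in $\{ y > 0 \}$ and $\Psi_0^{-1}(2D)$ lies in $\{ y < 0 \}$. We set $D_t^\rho = \Psi_t^{-1}(\rho D)$ and
$$
m = \sum_j v_j(t,\Psi_t) \nabla \Psi_{t,j}, \qquad u^I = u_\star + {\mathbb P} (m_{| \Omega}) .
$$
Then $u^I = 0$ for $t \le 2 \eps$ and $u^I = v$ for $t \ge 3 \eps$.

We have $(\partial_t + {\cal L}_{u_\star}) m = \sum_j (\partial_t v_j)(t,\Psi_t) \nabla \Psi_{t,j}$. Hence the right hand side of (\ref{impulse}) is $\lesssim 1$. For $t \ge 3 \eps$ it is $\equiv 0$, by (\ref{hypv}). We define $R^I$ by cutting it off between $3 \eps$ and $7 \eps / 2$.

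In (\ref{defsigma}), the two horizontal terms of order $\eps^{-10}$ cancel, by definition of $W_2$. As $\bar u_3 \lesssim \eps^{-1}$, the other terms which do not involve $u^S$ form a tensor with $T_{hh} \lesssim \eps^{-9} e^{-cy/h}$, whose other entries are $\lesssim \eps^{-6} e^{-cy/h}$. They contribute $\eps^{-3}$ to (\ref{stress}). As $\bar u_3 \lesssim \eps^{-5} y$, the terms with $u^S$ contribute $\delta \eps^{-5}$. Finally we take for $s_1$ and $s_2$ the traces of $u^L_h$ and $u^I_h$. Then (H1)-(H3) hold for $k = 0$.

\subsection{Iteration}

We assume (H1)-(H3) at a stage $k < K$. A prime denotes an increment.

\subsubsection*{Step 1: correction of the old waves}

In a slot of rank $j < k$, we expand the coefficients of $R^W$ in Fourier series in $x$. The modes $| \xi | > \delta^{-1/2}$ are negligible. In the variable $X$, the other modes have wave vectors $\alpha = n e + \delta \xi$. We may assume $n > 0$ by complex conjugation. We apply Proposition \ref{inversion} in the frame whose first axis is along $\alpha$. This inverts the equations linearized near a shear flow which differs from $R^r U$ by $O(\delta | \xi |) | U |$.

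We sum over $\xi$ and $n$, and cut off near $\tau = \eps$ and $\tau = 1 / 2 \eps$. The cut off errors are negligible since $q$ is large. We get a wave of size $a_j \eps^{4+k-j}$ which cancels $R^W$, up to a wave error which is $\delta$ times smaller.

\subsubsection*{Step 2: new waves}

We consider the cycles which meet the time support of $s_1$. In such a cycle, which begins at $t_c$, we put in the slot of rank $k$ and direction $r$ a wave with amplitude
$$
A_r(x) = \Bigl( {T_c e_k \over \delta} \Bigr)^{1/2} \Bigl( 1 + {s_1(t_c,x) \cdot R^r J \over 4 | J |^2 e_k} \Bigr) \lesssim a_k .
$$
As $R^2 J = - J$, we have
\beq \label{polar}
\delta \sum_{r = 0}^3 A_r^2 \, R^r J = T_c \, s_1(t_c,x) .
\eeq
The wave is
$$
\delta^{-1} \Re \sum_{| \xi | \le \delta^{-1/2}} \hat A_r(\xi) \, w^\alpha(\tau,Y) e^{i \alpha \cdot X}, \qquad \alpha = e + \delta \xi,
$$
cut off in $\tau$ as above. Here $w^\alpha$ is the divergence free mode with wave vector $\alpha$ whose unknowns $(\phi,\zeta)$ are the functions $(\phi^\star,\zeta^\star)$ of Proposition \ref{wave}. It equals $R^r w^\star$ up to $O(\delta | \xi |)$, and it solves the equations linearized near $R^r U$ up to $O(\delta | \xi |)$ in ${\cal W}'_{q-2}$.

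Let $\sigma^W = \langle u_h^W u_3^W \rangle$ be the stress of these new waves. Then
\beq \label{sigmaW}
\sigma^W \lesssim \delta^{-2} a_k^2 e^{- y / 2 \delta} = \eps^{-1} e_k \, \delta^{-1} e^{- y / 2 \delta} .
\eeq
By (\ref{J}) and (\ref{polar}), the average of $\int_0^{+\infty} \sigma^W dy$ over a cycle equals $s_1(t_c,x)$, up to an error $\lesssim \delta e_k$.

\subsubsection*{Step 3: correction of the layer}

We use Lemma \ref{heat} of the Appendix twice, and set $(u_h^L)' = u^a + u^b$.

We first apply it to $(\sigma,s_2)$ with $\ell = h$. This gives $u^a \lesssim \eps^2 e_k e^{-cy/h}$. By (\ref{trace}), the function $s_2 + u^a_{| y = 0}$ and its derivative $h^2 \partial_t$ are $\lesssim \eps^2 e_k$. This function is the new $s_1$.

We next apply it to $(\sigma^W,0)$ with $\ell = h_1$. This gives $u^b \lesssim \eps^{-1} e_k e^{-cy/h_1}$. We claim that
\beq \label{cancel}
s_1 + u^b_{| y = 0} \lesssim \eps^6 e_k .
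\eeq
By (\ref{trace}) and (\ref{sigmaW}), the trace of $u^b$ is $- \Pi \int \sigma^W dy$, up to $(\delta / h_1)^2 \eps^{-1} e_k$. The function $\int \sigma^W dy - s_1$ is $\lesssim \eps^{-1} e_k$, and its average over each cycle is $\lesssim (\delta + T_c / h^2) e_k$. As $\Pi$ is a convolution at the scale $h_1^2$, the image of this function under $\Pi$ is $\lesssim (\delta + T_c / \eps h_1^2) e_k \lesssim \eps^{20} e_k$. Finally $\Pi s_1 - s_1 \lesssim (h_1 / h)^2 e_k$. This proves (\ref{cancel}).

We cut off $u^a$ and $u^b$ at a distance $c \eps$ from the time support of the data. As $h^2 = \eps^6$, the errors are smaller than any power of $\eps$. Note that
\beq \label{incL}
(u_h^L)' \lesssim \eps^{-1} e_k, \qquad [(u_h^L)'] \lesssim \eps^5 e_k, \qquad (u_3^L)' \lesssim \eps^5 e_k e^{-cy/h} .
\eeq

\subsubsection*{Step 4: correction of the interior flow}

We extend $R^I$ to $y < 0$ with the same bounds, and cut it off so that it is supported in $D_t^\rho$, for a slightly larger $\rho < 2$. We solve backward in time
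$$
(\partial_t + {\cal L}_{u_\star}) m' = - R^I, \qquad m' = 0 \quad \hbox{for} \quad t \ge 4 \eps .
$$
Then $m' \lesssim \eps^5 e_k$, and $m'$ is supported in $D_t^\rho$. In particular $m'$ vanishes in $\Omega$ for $t \le 2 \eps$. Let $(u^I)' = m' + \nabla \varphi'$, where
$$
\Delta \varphi' = - \nabla \cdot m', \qquad \partial_y \varphi' = - m_3' - (u_3^L)' \quad \hbox{for} \quad y = 0 .
$$
This problem is solvable, since $(u_3^L)'$ has zero mean in $x$. We get $(u^I)' \lesssim \eps^5 e_k e^{-y/2}$. The new $s_2$ is the sum of (\ref{cancel}) and of the trace of $(u_h^I)'$.

\subsubsection*{Step 5: the new errors}

The bounds above give (H1), (H3) and the estimates on the slip at the stage $k+1$. Three errors remain.

By (\ref{impulse}), the new $R^I$ is
$$
{\cal L}_{u^I - u_\star} m' + {\cal L}_{(u^I)'} (m + m') - \Delta m' \lesssim \eps^5 e_k = \eps^4 e_{k+1} .
$$

We now show that the new $\sigma$ satisfies $[\sigma] \lesssim \eps^3 e_k$, using (\ref{stress}). With $\tilde \sigma = \sigma + \sigma^W$, we have
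$$
(\partial_t - \Delta) (u^L)' + (\partial_y \tilde \sigma, 0) \equiv - \Delta_x (u^L)' + (0, \nabla_x \cdot \tilde \sigma) .
$$
The right hand side involves only $T_{hh}$ and $T_{3h}$, and contributes $h \eps^5 e_k + h^2 \eps^{-1} e_k$. Next, the entry $T_{h3}$ of $\bar u \otimes \bar u - u^I \otimes u^I - u^S \otimes u^S$ is
$$
u_h^S \bar u_3 + u_h^L \bar u_3 + u_h^I u_3^L .
$$
By (H1), the three quantities $[u_h^L]$, $y u_h^L$ and $\bar u_3$ are $\lesssim \eps^{-2}$, before and after the step, and $u^I \lesssim \eps^{-1}$. By (\ref{incL}) and Step 4, $[(u_h^L)']$, $(u^I)'$ and $\bar u_3'$ are $\lesssim \eps^5 e_k$. Therefore the terms without $u^S$ change $[T_{h3}]$ and $[yT]$ by at most $\eps^3 e_k$. As $\bar u_3'$ vanishes on the wall, $\bar u_3' \lesssim y \eps^{-1} e_k$. Thus the terms with $u^S$ contribute $[y u^S] \eps^{-1} e_k \lesssim \delta \eps^{-1} e_k$. For the new waves, the entry $T_{h3} = \sigma^W$ has been cancelled, and the other entries contribute $\delta \eps^{-1} e_k$. The corrections of Step 1 contribute
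$$
\delta^{-1} a_j \cdot a_j \eps^{4+k-j} = \eps^3 e_k .
$$

We end with $R^W$. In the variables of a slot, velocities are multiplied by $\delta$. Then $u^I + u^L$ has size $\eps^{14}$, its increment has size $\eps^{14+k}$, and the waves have size at most $\eps^7$. The divergence of the product of a wave by such a field is a wave error, whose size is the product of the two sizes. In a slot of rank $j < k$, the new $R^W$ has therefore the size
$$
\eps^7 a_j \eps^{4+k-j} + a_j \eps^{14+k} \lesssim a_j \eps^{4 + (k+1) - j} .
$$
In a slot of rank $k$ it has the size $\eps^7 a_k$. This gives (H2) at the stage $k+1$.

\subsection{Proof of Proposition \ref{approx}}

At the stage $K$, $\sigma$ is small in $L^1$. It is also $\lesssim \eps^{-50}$ in $L^\infty$, since it is made of products of velocities, which are all $\lesssim \eps^{-22}$, and of the integrals estimated above. Hence it is small in $L^2$. If $K$ is large, $R^I$, $\partial_y \sigma$ and $R^W$ are thus negligible, and $s \lesssim \eps^{K-5}$.

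To remove $s$, we add the solution $z$ of Stokes equations with zero initial data and boundary value $(-s,0)$. For each non zero Fourier mode, the unknowns $\phi$ and $\zeta$ of section $2$ solve heat equations, and their boundary values are components of $-s$. The zero mode solves the heat equation itself. Hence $z \lesssim \eps^{K-5}$ in $L^2 \cap L^\infty$, and the quadratic terms containing $z$ are negligible. All the other fields decay exponentially in $y$. Thus $u^{app} = u + z$ has the required properties. \qed


\section{Construction of an exact solution}


We now prove Theorem \ref{control}. The error of $u^{app}$ is small only in a weak norm, and $u^{app}$ is very unstable. We deal with both difficulties by means of a smooth feedback force, as in data assimilation \cite{AOT}.

Let $B = \eps^{-23}$, and let $\rho = O(\eps^M)$ be the norm of the error of $u^{app}$ in $L^\infty_t H^{-1}$. Let ${\cal A}$ be the Stokes operator and $S = \exp(- {\cal A} / 16 B^2)$. Let $\varrho \ge 0$ be a mollifier in time, supported in $[\vartheta/2, \vartheta]$, where $\vartheta = c_0 B^{-2}$ and $c_0$ is a small constant. Let $u$ be the solution with zero initial data, boundary value $(b,0)$ and force
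$$
g = - 4 B^2 S (\varrho \star d), \qquad d = u - u^{app} .
$$
The force at the time $t$ depends only on $u$ before $t - \vartheta / 2$. Hence $u$ is defined step by step, and is smooth as long as it is bounded.

We work on the maximal interval on which $\| u \|_{L^\infty} \le 2B$. Let $d_\star$ be the supremum of $\| d \| = \| d \|_{L^2}$ on this interval. The equation of $d$ gives $\| S \partial_t d \| \le C (B^2 d_\star + B \rho)$, hence
$$
\| S (d - \varrho \star d) \| \le C c_0 (d_\star + \rho / B) .
$$
Moreover $(Sd,d) \ge \| d \|^2 - \| \nabla d \|^2 / 16 B^2$. We insert these two bounds in the energy estimate
$$
{1 \over 2} {d \over dt} \| d \|^2 + \| \nabla d \|^2 \le B \| d \| \| \nabla d \| + \rho \| d \|_{H^1} + (g,d)
$$
and obtain
$$
{1 \over 2} {d \over dt} \| d \|^2 + 2 B^2 \| d \|^2 \le \rho^2 + C c_0 B^2 (d_\star + \rho / B) d_\star .
$$
If $c_0$ is small, this gives $d_\star \le C \rho / B$. Therefore $\| g \|_{H^k} \le B^{C_k} \rho$. Here and below, the exponents $C_k$ do not depend on $M$.

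We now consider $\dv(u \otimes u)$ as a source term in Stokes equations. The energy estimate bounds $\nabla u$ in $L^2_t L^2$ by a power of $B$. Maximal regularity in the parabolic Sobolev spaces, together with Moser's product inequality, then gives one more derivative for each additional factor $CB$. Hence $\| u \|_{H^k} \le B^{C_k}$, and in particular $\| \nabla u \|_{L^\infty} \le B^{C}$. We compare $u$ with its averages over half balls of radius $B^{-C}$ and get
$$
\| u \|_{L^\infty} \le \| u^{app} \|_{L^\infty} + 1 + O(B^{3C/2} d_\star) < 2B,
$$
provided $M$ is large. The solution thus exists up to the time $6 \eps$.

By interpolation between $L^2$ and $H^{2k}$, both $u$ on $\{ y > 1/\eps \}$ and $u - v$ on $\{ t \ge 5 \eps \}$ are $O(\eps^{M/2} B^{C_k})$ in $H^k$. For $5 \eps \le t \le 6 \eps$ we replace $u$ by $v + \chi(t) (u - v)$, where $\chi$ goes smoothly from $1$ to $0$, and similarly for the pressure. The force becomes
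$$
\chi g + (1 - \chi) \bigl( \NS(v) + \nabla q^\eps \bigr) + \chi' (u - v) + (\chi^2 - \chi) \bigl( (u - v) \cdot \nabla \bigr) (u - v) .
$$
It remains to take $M$ large with respect to $k$ and $N$. \qed


\section{Singular solutions with a negligible force}


\subsection{The singular solution}

In this section $X$ denotes a point of $\rit^3$. We put the singular point at $(t,X) = (0,0)$.

\begin{theorem}[\cite{OA}, see also \cite{LR1,LR2}] \label{blackbox}
There exist smooth $V$ and $Q$ on $[-1,0) \times \rit^3$, and a smooth $G$ on $[-1,0] \times \rit^3$, all supported in a fixed ball, such that $\NS(V) + \nabla Q = G$, $\nabla \cdot V = 0$, and
\begin{itemize}
\item[a)] $\| V(t) \|_{L^\infty} \to + \infty$ as $t \to 0$,
\item[b)] all the derivatives of $G$ vanish at $(0,0)$,
\item[c)] $| \partial_{t,X}^\kappa V | \le C_\kappa ( |t| + |X| )^{-C_\kappa}$ for every multiindex $\kappa$.
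\end{itemize}
\end{theorem}

\Remark
For a) and b) we refer to \cite[Theorem 1.1]{LR1}, and to \cite[Corollary 1.3]{LR2} with the estimate which follows it. Property c) is not repeated in these statements, but belongs to the estimates of the construction. The background flow is bounded with all its derivatives in self similar variables, and is explicit outside the core \cite[section 1.1]{LR1}. The corrections are supported in the core, on dyadic bands where each derivative costs a fixed power of the scale. We use nothing else about $V$.

\medskip

The force $G$ is small only near the origin, whereas (\ref{hypv}) requires a force which is small everywhere.

\begin{proposition} \label{flat}
There exist $\eps^{o(1)} \le T_\eps \le 1$ and smooth $(v^\eps,q^\eps)$ on $[0,T_\eps) \times \Omega$, supported in $D$, with $\nabla \cdot v^\eps = 0$, such that $\| v^\eps(t) \|_{L^\infty} \to + \infty$ as $t \to T_\eps$. Each derivative of $v^\eps$ is $\lesssim 1$ on $[0,T_\eps/2]$. The force $\NS(v^\eps) + \nabla q^\eps$ is smooth on $[0,T_\eps]$, and is $O(\eps^N)$ in $C^k$ for all $k$ and $N$.
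\end{proposition}

We will add to $V$ a polynomial $w$ in $t$, which absorbs $G$. It must vanish to a high order at the origin, and decay at infinity. The pressure would destroy both properties. We prevent this by adding oscillations away from the support of $V$, with a prescribed mean stress, as in \cite{DS}.

\subsection{Taylor expansion in time}

Let $E^s$ be the Banach space of the $C^s$ fields on $\rit^3$ whose derivatives of order at most $s$ vanish at $0$ and are $O((1 + |X|)^{-s})$. By c), for any $s$, the multiplication by a given derivative of $V$ maps $E^{s'}$ into $E^s$, uniformly in $t \le 0$, provided $s'$ is large enough. By b), $\partial_t^j G(0)$ belongs to all the spaces $E^s$.

\begin{lemma} \label{Taylor}
For all $N$ and $s$ there exist divergence free fields $w_0, \dots, w_N \in E^s$ such that, for $w = \sum t^j w_j / j!$ and $j < N$, we have $w_{j+1} = {\mathbb P} F_j$, where
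$$
F_j = \partial_t^j \Bigl( \Delta w - \dv (w \otimes w + V \otimes w + w \otimes V) - G \Bigr)_{| t = 0} \in E^s .
$$
\end{lemma}

\begin{proof}
Let ${\cal H}_s$ be spanned by the homogeneous harmonic polynomials of degrees $1$ to $s$, and by the derivatives of $|X|^{-1}$ of orders $1$ to $s+1$. Let $F \in E^{s'}$ with $s'$ large. The integrals $\int F \cdot \nabla H$, $H \in {\cal H}_s$, give the first multipole moments of $\Delta^{-1} \nabla \cdot F$ and its first Taylor coefficients at $0$. If they vanish, then ${\mathbb P} F \in E^s$.

Let $D'$ be a closed ball outside the ball of Theorem \ref{blackbox}. Let $(H_i)$ be a basis of ${\cal H}_s$. By analyticity, the $\nabla H_i$ are independent on $D'$, so there is a dual family $\phi_i \in C_c^\infty(D')$. The operator
$$
{\mathbb P}_s F = {\mathbb P} \Bigl( F - \sum_i \phi_i \int F \cdot \nabla H_i \Bigr)
$$
is bounded from $E^{s'}$ to $E^s$. We choose $s_0 \gg \cdots \gg s_N = s$. Given a divergence free $w_0 \in C_c^\infty(D')$, we define $w_{j+1} = {\mathbb P}_{s_{j+1}} F_j \in E^{s_{j+1}}$ by induction. This makes sense, since $F_j$ only involves $w_0, \dots, w_j$. It remains to choose $w_0$ such that
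\beq \label{conditions}
\int F_j \cdot \nabla H = 0 \qquad \hbox{for} \quad H \in {\cal H}_{s_{j+1}}, \quad 0 \le j < N .
\eeq
For linear $H$ this always holds, since $\int G = {d \over dt} \int V = 0$.

Let $b_1, \dots, b_6$ be unit vectors along the axes of an icosahedron. Every symmetric matrix ${\cal R}$ can be written $\sum_n \ell_n({\cal R}) b_n \otimes b_n$ with linear forms $\ell_n$, and $\sum_n b_n \otimes b_n = 2 I$. Let $\xi_n \perp b_n$ be unit vectors, no two of them parallel, and let $0 \ne \chi \in C_c^\infty(D')$ be real. Our unknowns are ${\cal R}_1, \dots, {\cal R}_N \in \nabla^2 {\cal H}_{s_1}$. They range over a bounded set, and $\Lambda$ is a constant so large that $\Lambda + \ell_n({\cal R}_l) \ge 1$ on $D'$. For a large $\omega$ we take
$$
w_0 = \nabla \times \sum_{l = 1}^N \sum_{n=1}^6 {\chi \sqrt{2 \Lambda + 2 \ell_n({\cal R}_l)} \over l \omega} \, \sin(l \omega \xi_n \cdot X) \, b_n \times \xi_n .
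$$
We claim that
\beq \label{wj}
w_j = \Delta^j w_0 + O(\omega^{2j - 1 + o(1)}) .
\eeq
More precisely, this bound holds in the norm of $E^{s_j}$ outside any fixed neighborhood of $D'$. Inside, it holds with an additional factor $\omega$ for each derivative. This follows by induction. Indeed $\Delta$ costs $\omega^2$, whereas the other terms of $F_j$ cost at most $\omega$. The operator ${\mathbb P}_{s_{j+1}}$ leaves $\Delta w_j$ unchanged. It loses only $\omega^{o(1)}$, by Schauder's estimates, and its kernel is smooth off the diagonal.

We insert (\ref{wj}) in (\ref{conditions}) and integrate by parts. The term $\Delta w_j$ gives $0$. The terms containing $V$ and the products of two different oscillations give $o(\omega^{2j})$. The constant $\Lambda$ does not contribute, since $\Delta H = 0$. Hence, as $\omega \to + \infty$,
$$
\omega^{-2j} \int F_j \cdot \nabla H \to \sum_{l=1}^N (- 2 l^2)^j \int \chi^2 \, {\cal R}_l : \nabla^2 H - 1_{j = 0} \int G(0) \cdot \nabla H,
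$$
uniformly in the unknowns. Modulo linear $H$, the linear part of this affine map is onto, since it is the product of a Vandermonde matrix and of an invertible Gram matrix. We restrict the unknowns to a subspace on which it is bijective, and to the unit ball around the zero of the limit. For large $\omega$, Brouwer's theorem gives a solution of (\ref{conditions}).
\end{proof}

\subsection{Proof of Proposition \ref{flat}}

We fix $N$ and use Lemma \ref{Taylor} with $s$ large. We write $F_j = w_{j+1} + \nabla p_j$, with $p_j$ decaying at infinity, and set $p = \sum_{j < N} t^j p_j / j!$. The force $\NS(V + w) + \nabla (Q + p)$ has bounded derivatives up to the order $2N$, and its time derivatives of order less than $N$ vanish at $t = 0$. For $- \eta \le t < 0$ it is thus $O(\eta^{N/2})$ in $C^{N/2}$.

We now replace each $w_j$ by a smooth divergence free field supported in $0 < | X | < 1 / \eta$. For this we cut off the vector potentials
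$$
- X \times \int_0^1 r w_j(rX) \, dr \quad \hbox{near} \ 0, \qquad X \times \int_1^{+\infty} r w_j(rX) \, dr \quad \hbox{near infinity},
$$
and mollify. We also cut off $p_j$ near infinity and mollify it. If $s$ is large, the change of $w_j$ is $O(\eta^N)$ in a space $E^{s''}$ with $s''$ still large. The force then changes by $O(\eta^N)$ in $C^{N/2}$. It is now smooth up to $t = 0$, since $w$ vanishes near $X = 0$. For $k \le N/2$, the $C^k$ norm of $V + w$ on $[- \eta, - \eta / 2]$ is at most $C_N \eta^{-C_k}$, where $C_k$ does not depend on $N$.

We take $- \eta$ as the initial time, and use the scaling of Navier Stokes equations, with a ratio proportional to $\eta$, to put the support inside $D$. The life span is then proportional to $\eta^3$. Finally we choose $\eta = \eps^{1 / \sqrt N}$, and let $N = N(\eps)$ go to infinity so slowly that $\eta \to 0$ and $C_N \le \eps^{-o(1)}$. \qed


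\section{Proof of Theorem \ref{maintheo}}


\subsection{Blow up of a shear layer}

We apply Theorem \ref{control} to the family of Proposition \ref{flat}, and continue the solution by $v^\eps$ after the time $6 \eps$. We extend the force beyond $T_\eps$ by Seeley's method, so that it is supported in $0 < t < 2$. For given $k$ and $N$ and for small $\eps$, we get a solution $u$ with viscosity $1$ which blows up at $T_\eps \le 1$. Its wall velocity satisfies $\| b \|_{C^{k+1}} \le \eps^{-C_{k+1}}$. Its force $g$, and its restriction to $\{ y > 1 / \eps \}$, are at most $\eps^N$ in $H^{k+1}$.

Let $\nu \le \eps$, and let $n$ be the first integer such that $\Lambda = \nu n^2 \ge 1 / \eps$. Then $\Lambda \le 4 / \eps$ and $n \ge 1 / \eps$. Let $\chi(y)$ be a cut off function which equals $1$ on $[0,1]$. We set
$$
b^\nu(t) = \nu n \, b(\Lambda t), \qquad \tilde u = \nu n \, u \Bigl( \Lambda t, \, n x + n \int_0^t b^\nu, \, n y \Bigr), \qquad u^\nu = \tilde u - (\chi b^\nu, 0) .
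$$
Then $u^\nu$ satisfies (\ref{NS1})-(\ref{NS2}), with
$$
f_s^\nu = - (\partial_t - \nu \partial_y^2) (\chi b^\nu), \qquad
r^\nu = \nu^2 n^3 \tilde g + (1 - \chi) (b^\nu \cdot \nabla_x) \tilde u - \chi' \tilde u_3 \, (b^\nu,0),
$$
where $\tilde g$ is $g$ evaluated at the same point as $u$. This solution blows up at the time $T_\eps / \Lambda \le \eps$.

As $\nu n = (\nu \Lambda)^{1/2}$, we have $\| f_s^\nu \|_k \le \nu^{1/2} \eps^{-C_k'}$ and $\| r^\nu \|_k \le \nu^{-C_k'} \eps^N$, where $C_k'$ does not depend on $N$. We take $\eps \sim \nu^\vartheta$, with $\vartheta$ small depending on $k$, and then $N$ large. For $\nu$ smaller than some $\nu(k)$ we obtain
$$
\| f_s^\nu \|_k \le \nu^{1/2 - 1/k}, \qquad \| r^\nu \|_k \le \nu^k ,
$$
and both the time support of the force and the life span are contained in $(0,1/k)$. We let $k$ go slowly to infinity as $\nu \to 0$. This proves i).

\subsection{A fixed force}

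Let $t_n = 2^{-n}$, and let ${\cal F}_n$ be the space of the forces of ${\cal F}$ which vanish for $t \ge t_n$. Let $\chi_n(t)$ be a cut off function equal to $1$ for $t \le t_n$ and to $0$ for $t \ge 3 t_n / 2$. For a small viscosity $\nu_n$, let $f_n$ be the force of i), delayed by $3 t_n / 2$. Its support and its blow up time lie in $(3 t_n / 2, t_{n-1})$.

If $f \in {\cal F}_n$ is close to $0$, the solution $u$ with viscosity $\nu_n$ and force $f$ is smooth on $[0,1]$ and depends continuously on $f$. We set
$$
\Theta_n(f) = f + \chi_n' u + (\chi_n^2 - \chi_n) (u \cdot \nabla) u + f_n \in {\cal F}_{n-1} .
$$
This force equals $f$ for $t \le t_n$. The corresponding solution is $\chi_n u$ up to the time $3 t_n / 2$, when it is at rest. It is then driven by $f_n$. Hence $T_{\nu_n}(\Theta_n(f)) < t_{n-1}$.

Let $n_1 \ge 1$, and let ${\cal U}_{n_1 - 1}$ be any closed neighborhood of $0$ in ${\cal F}_{n_1 - 1}$. For $n \ge n_1$ we proceed by induction. We choose $\nu_n < 1/n$ so small that $\Theta_n(0) = f_n$ is interior to ${\cal U}_{n-1}$. We then choose a closed neighborhood ${\cal U}_n$ of $0$ in ${\cal F}_n$ on which $\Theta_n$ is defined and continuous. We take it so small that $\Theta_n({\cal U}_n) \subset {\cal U}_{n-1}$, and that all the sets $\Theta_j \circ \cdots \circ \Theta_n({\cal U}_n)$, $n_1 \le j \le n$, have a diameter less than $2^{-n}$ for a complete metric on ${\cal F}$. The limits
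$$
g_j = \lim_{n \to + \infty} \Theta_j \circ \cdots \circ \Theta_n(0) \in {\cal U}_{j-1}
$$
exist and satisfy $g_j = \Theta_j(g_{j+1})$. The force $f = g_{n_1}$ equals $g_j$ for $t \le t_{j-1}$. Thus $T_{\nu_j}(f) < t_{j-1}$ for all $j \ge n_1$.

This force is arbitrarily small. We may add to it any force which vanishes near $t = 0$, without changing $T_{\nu_j}$ for large $j$. As such forces are dense in ${\cal F}$, this proves ii). Assertion iii) is proved in Appendix \ref{appendix2}.

\medskip

To prove Corollary \ref{generic}, we consider the set of the forces such that $\| u^\nu(t) \|_{L^\infty} > \Phi(\nu)$ for some $\nu < 1/n$ and some $t < \min(1/n, T_\nu(f))$. This set is open, by the stability of smooth solutions, and it is dense by ii). We conclude by Baire's theorem.


\section{Appendix}


\subsection{Thin solutions of the heat equation}

\begin{lemma} \label{heat}
Let $c > 0$. Let $\chi$ be a cut off function equal to $1$ near $0$ and supported in $[- c^2 / 16, c^2/16]$. For $\ell > 0$, let $\Pi = \chi(- i \ell^2 \partial_t)$. Let $\sigma(t,y)$ and $s(t)$ be smooth and compactly supported in $t$, with
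$$
\int_0^{+\infty} e^{cy/\ell} \sup_t | \sigma | \, dy + \sup_t | s | \le 1 .
$$
Then $(\partial_t - \partial_y^2) u = - \partial_y \sigma$ has a solution on $\rit \times \rit_+$, linear in $(\sigma,s)$, such that $| u | \le C e^{-c' y / \ell}$ and
\beq \label{trace}
s + u_{| y = 0} = \Pi s - \int_0^{+\infty} \Pi \cosh(y \sqrt{\partial_t}) \, \sigma(\cdot,y) \, dy .
\eeq
At a distance $d$ from the time support of the data, the bound on $u$ gains a factor $C_N (\ell^2 / d)^N$, for every $N$. The constants $C$, $C_N$ and $c' > 0$ do not depend on $\ell$.
\end{lemma}

\begin{proof}
By scaling we may assume that $\ell = 1$. We solve from infinity for the low frequencies, and from the wall for the high frequencies:
$$
u = - \int_y^{+\infty} \Pi \cosh \bigl( (y' - y) \sqrt{\partial_t} \bigr) \sigma(y') \, dy' - (1 - \Pi) {\cal P}_y \star s
$$
$$
+ {1 \over 2} \int_0^{+\infty} (1 - \Pi) \Bigl( \operatorname{sgn}(y - y') {\cal P}_{|y - y'|} + {\cal P}_{y + y'} \Bigr) \star \sigma(y') \, dy' .
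$$
This function solves the equation and satisfies (\ref{trace}).

The symbol $\chi(\omega) \cosh(a \sqrt{i \omega})$ is smooth and compactly supported. Its kernel is $O(e^{ca/2})$ in the Schwartz class, and differs from the kernel of $\Pi$ by $O(a^2 e^{ca/2})$. This bounds the first term.

Next, $\| (1 - \Pi) {\cal P}_a \|_{L^1} \le C e^{-c'a}$. For $a \le 1$ this holds since ${\cal P}_a$ is a probability density. For $a \ge 1$ it holds since the symbol $(1 - \chi) e^{-a \sqrt{i \omega}}$ is $O(e^{-c'a})$ in $H^1$. This bounds the two other terms. Finally, for all $a > 0$, the derivatives of order at least $2$ of this symbol are $O(e^{-c'a})$ in $L^1$. This gives the decay in time.
\end{proof}

\subsection{Forces of size $\nu^{1/2}$ \label{appendix2}}

We prove iii). Let $\| F \|_{(m)}$ be the norm in $L^\infty(0,1; L^2 \cap L^\infty)$ of $F$ and of its derivatives of order at most $m$ along $\partial_{x_1}$, $\partial_{x_2}$ and $y (1+y)^{-1} \partial_y$. Let ${\cal S} F$ be the solution of Stokes equations with viscosity $\nu$, force $F$ and conditions (\ref{NS2}). On each non zero Fourier mode it is given by (\ref{psi})-(\ref{Squire}), with $U = 0$ and diffusion coefficient $\nu$. The zero mode solves the heat equation. The Dirichlet heat kernel, ${\cal K}$ and (\ref{psi}) all preserve this conormal regularity, at the cost of powers of the wave number. Thus, for every $m$, there exists $m'$ such that, uniformly in $\nu \le 1$,
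$$
\| {\cal S} F \|_{(m)} + \nu^{1/2} \| \nabla {\cal S} F \|_{(m)} \le C \| F \|_{(m')} .
$$
If $u$ is divergence free and vanishes on the wall, then $u_3 = - \int_0^y \nabla_x \cdot u_h$, and therefore $\| (u \cdot \nabla) \tilde u \|_{(m)} \le C \| u \|_{(m+1)} \| \tilde u \|_{(m+1)}$.

Let $\| f \|_k \le C \nu^{1/2}$ with $k$ large. Then $u^1 = {\cal S} f$ is $O(\nu^{1/2})$, and $u^2 = - {\cal S} ((u^1 \cdot \nabla) u^1)$ is $O(\nu)$. The field $u^1 + u^2$ has a bounded gradient, and solves (\ref{NS1}) up to $O(\nu^{3/2})$ in $L^2$. The energy estimate for $w = u^\nu - u^1 - u^2$ gives $\| w \|_{L^2} \le C \nu^{3/2}$. The usual $H^1$ estimate then reads
$$
{d \over dt} \| \nabla w \|_{L^2}^2 \le C \bigl( \nu^{-3} \| \nabla w \|_{L^2}^6 + \| \nabla w \|_{L^2}^2 + \nu^2 \bigr) .
$$
For small $\nu$, a continuity argument gives $\| \nabla w \|_{L^2}^2 \le C \nu^2$ on $[0,1]$. Hence $u^\nu$ is smooth on $[0,1]$. \qed


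\end{document}
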